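\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\frakp}{\mathfrak{p}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Discrete chamber transitive groups on Bruhat--Tits buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

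\begin{abstract}
We classify the maximal discrete chamber transitive groups on Bruhat--Tits buildings of dimension at least $2$, in every characteristic and without assuming that types are preserved. There are fourteen, on thirteen buildings.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected, absolutely almost simple group of relative rank at least $2$ over a non-archimedean local field $K$, and let $\calB$ be its thick affine building. Only few such buildings carry a discrete chamber transitive group. Kantor, Liebler and Tits \cite{KLT} listed the type preserving actions in a note that outlines the proof. Kirschmer and Nebe \cite{KN} then classified the one-class genera of fine admissible lattice chains in definite hermitian spaces over number fields. This recovered the examples in characteristic $0$ and gave one more, on the building of $\SU_5(\Q_3(\sqrt{-3}))$, which is missing from \cite{KLT}.

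Two problems remain. The first is completeness. The classification of all chamber transitive $S$-arithmetic groups is left open in \cite{KN}, where it is made to depend on a list of the proper special genera of class number one. The second concerns groups that permute the types. Such a group can be chamber transitive although its type preserving subgroup is not (Remark \ref{example}), so it is not covered by \cite{KLT}. We solve both problems.

\begin{theorem}\label{main}
Let $K$ have arbitrary characteristic, and let $\Aut(\calB)$ be the group of all simplicial automorphisms of $\calB$.
\begin{enumerate}
\item[(a)] $\Aut(\calB)$ has a discrete chamber transitive subgroup if and only if $\calB$ is one of the thirteen buildings in Table \ref{table}.
\item[(b)] Every such subgroup lies in a maximal one. Up to conjugacy, the maximal ones are the normalizers of the fourteen arithmetic groups $\Lambda$ in Table \ref{table}. There are two classes for $\SU_4(\Q_3(\sqrt{-3}))$ and one for each of the other buildings.
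\item[(c)] The type preserving subgroup of each maximal group is chamber transitive.
\end{enumerate}
\end{theorem}

In particular, if the group $\Aut(L\otimes\Z_S)$, $S=\{\frakp\}$, of an arbitrary totally definite hermitian lattice $L$ is chamber transitive on such a building, then the base field is $\Q$ and the group occurs inside one of the first twelve normalizers. This is the classification asked for in \cite{KN}. Moreover, by Tits' classification of affine buildings (see \cite{Weiss}), exactly three thick, irreducible, locally finite affine buildings of dimension at least $3$ have a discrete chamber transitive group: those of $\Spin_8$, $\Spin_7$ and $\SL_4$ over $\Q_2$. In dimension $2$ there are also exotic examples, see \cite{ST}. In dimension $1$ every biregular tree has an edge transitive lattice.

We first find a normal subgroup, generated by torsion elements, that comes from $G(K)$ and has very few orbits on chambers (Sections \ref{finite} and \ref{affine}). This replaces the information on class numbers. The mass formula then leaves only the fourteen cases. Arguing with the numerator of the mass and with discriminant bounds follows Prasad and Yeung \cite{PY}, and Mohammadi and Salehi Golsefidy \cite{MS}, who treat vertex transitive groups of type $A$.

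The existence of the examples is quoted from \cite{KN} and \cite{KLT}, but neither classification is used. We do not list the non-maximal groups. They form finitely many conjugacy classes, since their index in a maximal group is at most the order of its chamber stabilizer.

\section{Finite buildings with few orbits on chambers}\label{finite}

In this section $\Delta$ is the building of a finite simple group $S$ of Lie type over $\F_Q$, where $Q=p^e$. We allow $S=\Sp_4(2)'$ and $S=G_2(2)'$. Let $N$ be the number of chambers. Let $H$ be a group of type preserving automorphisms of $\Delta$ with \emph{$t$ equal orbits}, by which we mean that all its orbits on chambers have length $N/t$. Then $N/t$ divides $|H|$. If $H$ stabilizes a proportion $a/a'$ (in lowest terms) of the vertices of one type, then $a'$ divides $t$. The case $t=1$ of the lemmas below is known, see \cite{Seitz} and \cite[Theorem 9.3]{GGP}.

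For $j\ge3$ let $r_j$ be a primitive prime divisor of $p^{je}-1$. It exists unless $p^{je}=64$, and $r_j\equiv1\pmod{je}$. For $Q=4$ we put $r_3=7$. If $H$ does not contain $S$, it lies in one of the maximal subgroups tabulated in \cite[Section 8.2]{BHR}. From these tables we extract the groups whose order is divisible by the relevant $r_j$.

\subsection{Projective spaces}

\begin{lemma}\label{plane}
Let $S=\PSL_3(Q)$ and $t\mid 6$. Then $H\supseteq S$, or $H$ normalizes a Singer group and $Q+1$ divides $3et$.
\end{lemma}

\begin{proof}
The prime $r_3$ divides $|H|$. So if $H\not\supseteq S$, then $H$ normalizes a Singer group, a group $\PSU_3(Q_0)$ with $Q=Q_0^2$, or a proper subgroup $\PSL_2(7)$. In the first case $|H|$ divides $3e(Q^2+Q+1)$. In the second, $H$ stabilizes a proportion $(Q_0+1)/(Q_0^2+Q_0+1)$ of the points, which is impossible. In the third, $Q>2$ and $|H|$ divides $336$. This forces $Q=4$, but then $5$ divides $N/t$.
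\end{proof}

\begin{lemma}\label{twotrans}
Let $S=\PSL_3(Q)$ and let $t$ be arbitrary. If the stabilizer of some panel is $2$-transitive on the chambers containing it, then $H\supseteq S$.
\end{lemma}

\begin{proof}
By duality let the panel be a point $x$, with orbit $O$. The group $H$ is transitive on the flags whose point lies in $O$. So all lines that meet $O$ do so in the same number $\kappa$ of points, and these points form one orbit of the line stabilizer. The orbits of this stabilizer on the line have equal length, so $\kappa\mid Q+1$. Also $|O|=1+(Q+1)(\kappa-1)$.

Suppose that some point lies outside $O$. The lines through it show that $\kappa$ divides $|O|$, so $\kappa=1$. Thus $H$ fixes $x$, and all orbits on flags have length $Q+1$. Let $l$ be a line through $x$. The stabilizer of a flag $(y,l')$ with $x\ne y\in l$ lies in $H_l$ and has the same index, so it equals $H_l$. Hence $H_l$ fixes all lines not through $x$ and is trivial, a contradiction. So $H$ is flag transitive and therefore $2$-transitive on lines. By \cite{OW} it contains $S$.
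\end{proof}

\begin{lemma}\label{space}
Let $S=\PSL_n(Q)$ with $n\geq4$. Assume that $t\mid4w$ for some $w\le6$ if $n=4$, and that $t\le2n$ if $n\ge5$. Then the stabilizer of some panel is $2$-transitive on the chambers containing it.
\end{lemma}

\begin{proof}
We may assume that $H\not\supseteq S$.

Let $n=4$. Then $r_3$ divides $|H|$. The number of points does not divide $t$, so $H$ fixes no point and no plane. Hence $H$ normalizes $\PSU_4(\sqrt Q)$, or $\SL_4(2)$ with $Q=4$, or $\Alt_7$ or $\PSL_2(7)$ with $Q=p$. In the first two cases $r_4\geq17$ divides $N/t$ but not the order of the normalizer. In the others $(Q^2+Q+1)/\gcd(3,Q-1)=7$, so $Q=2$ and $H\le\Alt_7$. Now $t\in\{1,3,5\}$, so $63$ or $105$ divides $|H|$. Thus $H=\Alt_7$, which has the required property.

Let $n=5$. Then $r_5\ge11$ divides $|H|$. So $H$ normalizes a Singer group, $\PSU_5(\sqrt Q)$, or (for $Q\geq 3$) $\PSL_2(11)$ or $M_{11}$. The unitary group is excluded by $r_4$, and the other normalizers have order less than $N/10$.

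Let $n\ge6$. A group that is transitive on lines is $2$-transitive on points \cite{Kantor} and hence contains $S$ \cite{CK}. So some orbit of $H$ contains at most half of the lines. For a point on such a line, the stabilizer of the pair has at most $t/2\le n$ equal orbits on its residue, the building of $\PSL_{n-2}(Q)$. Now use induction.
\end{proof}

\subsection{Quadrangles and hexagons}

\begin{remark}\label{model}
The quadrangle of $\PSp_4(3)$ consists of the points and lines on the quadric $\sum x_i^2=0$ in $\F_3^5$. The monomial group acts as $2^4{:}S_5$. A point has two zero coordinates and a line has one. So a flag determines an ordered pair of coordinates, and these $20$ pairs label the orbits of $2^4$, all of length $8$.

Let $H=2^4{:}T$, where $T\le S_5$ contains a $5$-cycle. Its orbits on flags are those of $T$ on ordered pairs. There are four if $|T|=5$, two if $|T|=10$ and one otherwise. The group $H$ is transitive on lines. A line stabilizer acts on the four points of the line as a point stabilizer of $T$ acts on the other four coordinates. This action is semiregular if $T$ is solvable, and contains $\Alt_4$ otherwise. A point stabilizer induces a $2$-group on the four lines through the point, and this group contains a transposition.
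\end{remark}

\begin{lemma}\label{quad}
Let $\Delta$ be a quadrangle and $t\le2$, or a hexagon and $t=1$. Then $H\supseteq S$, or one of the following holds.
\begin{enumerate}
\item[(i)] $S=\PSp_4(3)$ and $2^4{:}5\le H\le2^4{:}S_5$.
\item[(ii)] $S=\PSU_4(3)$ and $H$ normalizes and contains $\PSL_3(4)$.
\end{enumerate}
The group $\PSL_3(4)$ has two orbits on chambers, with stabilizers of order $36$. Its panel stabilizers are transitive on the panels with ten chambers.
\end{lemma}

\begin{proof}
For hexagons this is part of Seitz' theorem \cite{Seitz}. If $Q$ is even, then $N$ is odd and $t=1$. No proper subgroup of $\Sp_4(2)'$ has order divisible by $45$, and no proper subgroup of $\PSU_4(2)$ has order divisible by $135$. So we may assume that $H\not\supseteq S$, and that $Q>2$ unless $S=\PSU_5(Q)$.

Let $S=\PSp_4(Q)$, so $N=(Q+1)^2(Q^2+1)$. The group $H$ stabilizes no ovoid and no spread, as these have proportion $1/(Q+1)$. The other maximal subgroups of order divisible by $r_4$ normalize $2^4$, $\Alt_6$ or $\Alt_7$, with $Q=p$. Hence $(Q^2+1)/2=5$ and $Q=3$, where only $2^4{:}S_5$ remains. Since $80$ divides $|H|$ and an element of order $5$ is irreducible on $2^4$, we get (i).

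Let $S=\PSU_4(Q)$, so $N=(Q+1)(Q^2+1)(Q^3+1)$. The primes $r_4$ and $r_6$ leave the normalizers of $\Alt_7$ and $\PSL_3(4)$, and again $Q=3$. The group $\Alt_7$ has orbits of lengths $7$, $35$, $70$ on the $112$ singular points of its deleted permutation module, so it is excluded. No proper subgroup of $\PSL_3(4)$ has order divisible by $35$, which gives (ii). The group $\PSL_3(4)$ is transitive on the $280$ panels with four chambers and has two orbits of length $56$ on the others, with stabilizer $\Alt_6$ (see \cite{Atlas}). This gives the last assertions.

For $S=\PSU_5(Q)$ the prime $r_{10}$ leaves the normalizers of a Singer group and of $\PSL_2(11)$. Their orders are less than $N/t$.
\end{proof}

\section{Chamber transitive actions on affine buildings}\label{affine}

Let $q=p^f$ be the order of the residue field of $K$ and let $Z$ be the centre of $G$, a group scheme of order $|Z|$. Facts on local Dynkin diagrams and residues are taken from the tables in \cite{Tits}.

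Let $\Gamma\le\Aut(\calB)$ be discrete and chamber transitive. Let $\Gamma^0$ be its type preserving subgroup and $\Omega=\Gamma/\Gamma^0$. For a simplex $\sigma$ let $H_\sigma$ be the group that $\Gamma^0_\sigma$ induces on the residue of $\sigma$, and let $\Omega_\sigma$ be the stabilizer of its type.

\begin{lemma}\label{orbits}
Let $\sigma$ be a face of a chamber $c$. Suppose that $\sigma$ lies in $N$ chambers and that $w$ faces of $c$ lie in the $\Gamma$-orbit of $\sigma$.
\begin{enumerate}
\item[(a)] The length of each $\Gamma_\sigma$-orbit on the $N$ chambers is an integer multiple of $N/w$.
\item[(b)] $H_\sigma$ has $t$ equal orbits, where $t\le|\Omega|$ and $t\mid w|\Omega_\sigma|$.
\item[(c)] Vertices of the same type lie in the same $\Gamma$-orbit. If $\sigma$ is a vertex, then $w=[\Omega:\Omega_\sigma]$ and $t$ divides $|\Omega|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\Gamma_\sigma$-orbits on the $N$ chambers correspond to the $\Gamma_c$-orbits on the $w$ faces. Corresponding lengths have the ratio $|\Gamma_\sigma|/|\Gamma_c|$, which therefore equals $N/w$. This gives (a).

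All chamber stabilizers in the normal subgroup $\Gamma^0$ have the same order. So the orbits of $H_\sigma$ are equal, and $t=w[\Gamma_\sigma:\Gamma^0_\sigma]/[\Gamma_c:\Gamma^0_c]$. They lie in distinct orbits of $\Gamma^0$, whence $t\le|\Omega|$.

The vertices of any two chambers represent the same multiset of $\Gamma$-orbits. For adjacent chambers, the two vertices outside the common panel therefore lie in one orbit. This gives (c).
\end{proof}

The group $\Aut(\calB)$ consists of the semilinear automorphisms of $G$, by \cite[Chapter 5]{TitsBN} applied to the building at infinity. So its quotient by the image of $G(K)$ is built from an abelian group of exponent dividing $|Z|$, a subgroup of $S_3$ and a subgroup of $\Aut(K)$. A finite subgroup of $\Aut(K)$ is solvable, and the primes dividing its order divide $p(q-1)f$.

Call a prime $r\ge5$ \emph{good} if it does not divide $p(q-1)f|Z|$. Let $\Gamma^*$ be generated by the finite perfect subgroups of $\Gamma$ and the finite $r$-subgroups of $\Gamma$ for all good $r$. Then $\Gamma^*$ is normal in $\Gamma$ and lies in the image of $G(K)$. Let $u$ be its number of orbits on chambers and $b$ the order of its chamber stabilizers.

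\begin{prop}\label{local}
One of the following holds.
\begin{enumerate}
\item[(A)] $p\mid b$. If $q\ne3$, then $u=1$ and $b\ge q^3$. If $q=3$, then $u\le4$ and $u/b\le1/3$.
\item[(B)] $q=3$, and $G$ is $\Sp_4$ or a ramified $\SU_4$. The numbers $u$ and $|\Gamma^0_c|$ are powers of $2$, and $u/b\le8$, respectively $u/b\le 2$. A vertex stabilizer in $\Gamma^*$ induces a group containing $2^4{:}5$.
\item[(C)] $\calB$ has type $\tilde A_2$ and order $Q\in\{2,8\}$. The group $\Gamma^*$ has an element of prime order $Q^2+Q+1$ and is transitive on the vertices of each type, and $u\mid Q+1$.
\end{enumerate}
\end{prop}

\begin{proof}
Every perfect subgroup of $H_\sigma$ is induced by a subgroup of $\Gamma^*$. We say that $\Gamma^*$ is transitive at a panel if the stabilizer of the panel is transitive on the chambers containing it. If this holds at all panels, then $u=1$.

\emph{Simply laced diagrams.} Suppose that the stabilizer in $\Gamma^0$ of one panel is $2$-transitive. By Lemma \ref{twotrans} and connectedness, $H_\sigma\supseteq\PSL_3(Q)$ for all residues of type $A_2$. Then $u=1$ and $Q^3\mid b$, so (A) holds.

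Unless the type is $\tilde A_2$, Lemmas \ref{space} and \ref{orbits} provide such a panel. In type $\tilde A_{n-1}$ take the residue of a vertex, for which $t\mid2n$. In type $\tilde E_n$ take any residue of type $A_3$, for which $t\le6$. In type $\tilde D_n$ take the residue given by a branch node and two adjacent end nodes. There $w\le6$ and $|\Omega_\sigma|$ divides $4$.

In type $\tilde A_2$ we may assume by Lemma \ref{plane} that all vertex groups $H_x$ normalize a Singer group. Then $Q+1\mid18e$, so $Q\in\{2,5,8,17\}$. Choose a vertex $x$ with $w$ odd. If $Q$ is $5$ or $17$, then $|H_x|$ is odd. So a Sylow $2$-subgroup of the group induced by $\Gamma_x$ is trivial or generated by a polarity. A polarity of a finite plane has an absolute point, hence fixes a flag. This gives an orbit of odd length, contrary to Lemma \ref{orbits}(a). If $Q$ is $2$ or $8$, then $Q^2+Q+1$ is a good prime. So $\Gamma^*$ induces a Singer group at each vertex and is transitive on the edges of each type. This is (C).

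\emph{Other diagrams.} Here $|\Omega|\le2$, and $\Omega=1$ in type $\tilde G_2$. So Lemma \ref{quad} applies to the residues of all multiple bonds. If $\Gamma^*$ is transitive at all panels of one type, then the same holds for any type joined to it by a simple bond. Indeed, a collineation group of a finite plane that is transitive on lines is transitive on points. Hence (A) holds with $u=1$ if all these groups $H_\sigma$ contain $S$ or $2^4{:}\Alt_5$.

In the remaining cases $q=3$. By Lemma \ref{plane}, $H_\sigma=\PSL_3(3)$ on every plane of order $3$.

Suppose that no solvable group from Lemma \ref{quad}(i) occurs. Then (ii) occurs, so $36\mid b$. There are at most two orbits at each panel. The types at which $\Gamma^*$ is not always transitive lie on no simple bond and are pairwise non-adjacent. So there are at most two of them and they commute. Hence $u\le4$, and (A) holds.

Now suppose that a solvable group from (i) occurs. It induces $2$-groups at both kinds of panels, so neither type lies on a simple bond. Hence the diagram is $\tilde C_2$ and the group is $H_x$ for a special vertex $x$. Let $y$ be an adjacent special vertex. The group induced at the panel $\pi=\{x,y\}$ is a $2$-group, so $H_y$ is also of type (i) or (ii).

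If $G$ were a ramified $\SU_5$, then $\pi$ would be a point of the quadric at one of its ends and a line at the other. By Remark \ref{model}, the group induced at $\pi$ would be a $2$-group containing a transposition, and also be semiregular or contain $\Alt_4$. This is impossible. For all other $G$ in question the prime $5$ is good, so $\Gamma^*_x$ induces at least $2^4{:}5$.

If $H_y$ is not solvable, then $\Gamma^*$ is transitive at all panels of the type that does not occur in the residue of $x$. So every orbit of chambers meets this residue. In case (ii) we get $u\le4$ and $36\mid b$. In case (i), $\Gamma^*$ is transitive at $\pi$, so $\Gamma_x^*$ induces more than $2^4{:}5$. Then $u\le2$ and $6\mid b$. Both cases give (A).

If $H_y$ is solvable, then every panel has four chambers, so $G$ is $\Sp_4$ or a ramified $\SU_4$. An element of odd order in $\Gamma^0_c$ fixes all chambers adjacent to $c$, and so by induction all chambers. Thus $\Gamma^0_c$ is a $2$-group. Also $b\ge2$, and $\Gamma^*$ is transitive on the lines of the quadric at each special vertex. For $\SU_4$ these lines are the panels of the type of $\pi$, so $\Gamma^*$ is transitive on those panels and $u\mid4$. For $\Sp_4$ they correspond to the adjacent non-special vertices, so $\Gamma^*$ is transitive on non-special vertices and $u\mid16$. This is (B).
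\end{proof}

\section{$S$-arithmetic groups and their mass}

By Proposition \ref{local}, $\Gamma^*$ is a cocompact lattice in the adjoint group $G_{\rm ad}(K)$. The arithmeticity theorem \cite[Chapter IX]{Margulis} gives a global field $k$, a place $\frakp$ with $k_\frakp=K$, and an anisotropic $k$-form of $G$, again called $G$, such that $\Gamma^*$ is a $\{\frakp\}$-arithmetic subgroup of $G_{\rm ad}(k)$. In characteristic $0$ the field $k$ is totally real and $G$ is \emph{definite}, that is, compact at all real places. In positive characteristic we shall need this only in cases (B) and (C), where there are no special isogenies. The quotient of $G_{\rm ad}(k)$ by the image of $G(k)$ is abelian of exponent dividing $|Z|$. So $\Gamma^*$ lies in the image of $G(k)$.

For a coherent family $P=(P_v)_{v\ne\frakp}$ of parahoric subgroups let $\Lambda=\Lambda_P$ be the image of $G(k)\cap\prod P_v$ in $\Aut(\calB)$. By strong approximation, $P$ is determined by $\Lambda$, and families of the same types give conjugate groups. The \emph{mass} of $\Lambda$ is $m=\sum_c|\Lambda_c|^{-1}$, where $c$ runs over the orbits of chambers.

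\subsection{The mass formula}

Put $d=[k:\Q]$, and $d=0$ for function fields. Let $E/k$ be trivial for inner forms, cubic for triality forms, and otherwise the quadratic extension over which $G$ becomes inner. Let $j$ run over the degrees of the absolute Weyl group, with multiplicity. If $E/k$ is quadratic, let $\chi_j$ be its character $\chi$ for the odd degrees in types $A_n$ and $E_6$ and for the Pfaffian degree $n$ in type $D_n$. Put $\chi_j=1$ otherwise. For triality forms the two degrees $4$ together contribute $\zeta_E/\zeta_k$.

Prasad's formula \cite{Prasad}, in the form of \cite[Proposition 2.13]{GHY}, and strong approximation give
\begin{equation}\label{mass}
m=|Z(k)|\;\lambda_\frakp\,\Pi\;\prod_j2^{-d}|L(1-j,\chi_j)|,\qquad \Pi=\prod_{v\ne\frakp}\lambda_v .
\end{equation}
Here $\lambda_v$ is $\prod_j(q_v^j-\chi_j(v))$, taken over the $\chi_j$ unramified at $v$, divided by the part prime to $q_v$ of the order of the reductive quotient $\overline G_v$ of $P_v$. At $\frakp$ we take an Iwahori subgroup, so $\overline G_\frakp$ is a torus.

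Each $\lambda_v$ is a product of values of cyclotomic polynomials $\Phi_i(q_v)$, hence an integer. Indeed, the multiplicity of $\Phi_i$ in the order of a finite reductive group is the largest dimension of an eigenspace for a primitive $i$-th root of unity in its Frobenius coset. The Frobenius coset of $\overline G_v$ lies in that of the quasi-split special quotient.

The torus $\overline G_\frakp$ has split rank at least $2$. It splits over $\F_{q^s}$, where $s$ is the order of Frobenius on the local Dynkin diagram. We have $s\le n/3$ in inner type $A_{n-1}$ and $s\le4$ otherwise. If all degrees are at most $7$ and $G$ is not a triality form, then $s\le2$.

\subsection{Conditions on the mass}

Until the end of Section \ref{numberfields} let $k$ be a number field. Let $D$ be its discriminant and $F$ the norm of the discriminant of $E/k$.

\begin{lemma}\label{normalizer}
There is a family $P$ such that $\Gamma$ normalizes $\Lambda_P$. The normalizer $M$ of $\Lambda_P$ in $\Aut(\calB)$ is discrete, and $M^*\le\Lambda_P$.
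\end{lemma}

\begin{proof}
The field $k$ is generated by the traces of $\Gamma^*$ in the adjoint representation, and $\Gamma^*$ is Zariski dense. So $\Gamma$ acts by semilinear automorphisms on the $k$-group $G$. Being finitely generated, it preserves an integral model outside finitely many places. At each other place $v\ne\frakp$, the stabilizer of $v$ in $\Gamma$ has a bounded orbit on the building of $G(k_v)$, so it normalizes a parahoric subgroup. Choosing one for each $\Gamma$-orbit of places gives $P$.

The group $M$ is discrete because $\Lambda_P$ is finitely generated and has trivial centralizer. As above, $M^*$ lies in the image of $G(k)$. It normalizes each $P_v$, and parahoric subgroups of $G(k_v)$ are self-normalizing.
\end{proof}

We replace $\Gamma$ by $M$. Then $m=u'/b'$, where $u'\mid u$ and $b'=|\Lambda_c|$ is a multiple of $b$. In cases (A) and (B) this gives the following conditions.
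\begin{enumerate}
\item[(M1)] If $q\ne3$, then $m$ has numerator $1$ and $m\le q^{-3}$.
\item[(M2)] If $q=3$, then either $m\le1/3$, or (B) holds and $m$ is a power of $2$. In the latter case $m\le8$ for $\Sp_4$ and $m\le2$ for $\SU_4$.
\item[(M3)] No prime $r\ge5$ divides the numerator of $m$.
\end{enumerate}
Let $\omega_r$ be the cyclotomic character of $k$ modulo $r$. By \cite{DR}, $L(1-j,\chi_j)$ is $r$-integral unless $\chi_j=\omega_r^j$. So, except for triality forms, (M3) implies:
\begin{enumerate}
\item[(M4)] If a prime $r\ge5$ divides some $\lambda_v$, or the numerator of an $L$-value in \eqref{mass}, then $\chi_j=\omega_r^j$ for some degree $j$.
\end{enumerate}

Put $c_j=(j-1)!/(2\pi)^j$. The functional equation reads
\[2^{-d}|L(1-j,\chi_j)|=(DF_j)^{j-1/2}c_j^d\,L(j,\chi_j),\]
where $F_j$ is the norm of the conductor. At each place the product of the Euler factors exceeds $1$, because of the degree $2$. At $\frakp$, its product with $\lambda_\frakp$ is $\prod q^j/|\overline G_\frakp|$, taken over the unramified $\chi_j$. For the ramified ones $F_j\ge q$. Hence
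\begin{equation}\label{bound}
m\ge|Z(k)|\Bigl(\frac{q+1}{q-1}\Bigr)^2\prod_j\tau_j,\qquad \tau_j=D^{j-1/2}\,c_j^d\,\frac{q^j}{q+1}.
\end{equation}
If $\chi_j\ne1$, the factor $q^j/(q+1)$ in $\tau_j$ may be replaced by $F^{j-1/2}$. If moreover $\frakp$ is unramified in $E$, both factors may be kept.

\section{The classification over number fields}\label{numberfields}

We use the following facts on totally real fields \cite{Voight}. The discriminants begin with $5,8,12,13,17,21$ in degree $2$ and with $49,81,148$ in degree $3$. The quartic ones up to $2709$ are
\[725,\ 1125,\ 1600,\ 1957,\ 2000,\ 2048,\ 2225,\ 2304,\ 2525,\ 2624.\]
The smallest ones in degrees $5$ and $6$ are $14641$ and $300125$. The root discriminant exceeds $6.8$, $8$, $11$ in degrees at least $5$, $6$, $7$ respectively. All $L$-values below are generalized Bernoulli numbers or products of these.

\subsection{Triangle buildings}

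Suppose that (C) holds or that $G$ has type $A_2$. In the latter situation, case (A) makes $\PSL_3(q)$ a section of a finite subgroup of $\mathrm{PGL}_3(\mathbb C)$, so $q=2$ by Blichfeldt's list of these groups. Thus in all cases $Q\in\{2,8\}$ and $m\le Q+1$, and $\Lambda$ is transitive on the vertices of each type. Moreover $G$ has type $A_{n-1}$ with $n\in\{3,9\}$, and $G(k)$ has an element of order $r=Q^2+Q+1$. Its reduced characteristic polynomial has coefficients in $E\subseteq K$. It is irreducible over $K$, since $q$ has order $n$ modulo $r$.

If $r=73$, then $[E(\zeta_{73}):E]$ divides $9$, so $k$ contains the quartic subfield of $\Q(\zeta_{73})$. Then $D\ge73^{3d/4}$ and $\tau_j>3^d\geq81$ for all $j$, contrary to $m\le9$.

So $q=2$, $n=3$ and $E=k(\sqrt{-7})$. Now \eqref{bound} gives
\[D^4F^{5/2}\le\tfrac3{32}(16\pi^5)^d.\]
This excludes $d\ge6$. If $d\geq 2$ and $7\nmid D$, then $F=7^d$, which is also impossible. So $7\mid D$ for $d\geq 2$. For $d=4$ the bound $D\le2709$ leaves no field. For $d=3,5$ we have $F\ge7$, hence $D\le96$ and $D\le6717$ respectively. For $d=2$ we have $D\le38$. The fields of discriminants $49$ and $21$ have no prime of norm $2$. So $k=\Q$ or $k=\Q(\sqrt7)$.

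In both cases \eqref{mass} reads $m=\Pi$. For $\Q(\sqrt7)$ this uses $\zeta_k(-1)=2/3$ and $|L(-2,\chi)|=8/7$. Any $\lambda_v\neq1$ is at least $q_v+1\ge4$, so $\Pi=1$. Thus $G$ is quasi-split at all finite places, so it is the group $\SU_3$ of the sum of three norms. The vertex stabilizers in $\Lambda$ have order $21$, so $\Lambda$ contains no involution.

The involution $\diag(1,-1,-1)$ fixes the standard lattice and hyperspecial vertices of every type. For $k=\Q(\sqrt7)$ the extension $E/k$ is unramified at all finite places. Strong approximation then puts a conjugate of this involution into $\Lambda$, a contradiction. For $k=\Q$ it shows that $P_7$ does not have the type of the standard lattice. This is row 8 of Table \ref{table}.

From now on (M1)--(M3) hold and $G$ is not of type $A_2$.

\subsection{The base field}

For a triality form, $E$ is a totally real field, of discriminant $D_E$ say. The argument for \eqref{bound} gives
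\[m\ge(DD_E)^{7/2}(c_2c_4^2c_6)^d\,q^8/(q-1)^2,\qquad c_2c_4^2c_6>7.3\cdot10^{-10}.\]
For $d=1$ we have $D_E\ge49$, so $m>0.15$, and $m>0.9$ if $q\ge3$. For $d\ge2$ we have $D_E>8^{3d}$, so $m>1$. Hence triality forms do not occur.

\begin{prop}
We have $k=\Q$.
\end{prop}

\begin{proof}
Let $d\ge2$. Put $\beta=72$, $1$, $64$ for $q=2$, $q=3$, $q\ge4$ respectively. Then $\beta\prod\tau_j\le1$ by (M1), (M2) and \eqref{bound}, because $|Z(k)|\ge2$ in case (B). The $\tau_j$ increase with $D$ and $q$, and with $j$ for $j\ge3$. A lower bound for $\beta\prod\tau_j$ at $q=2$ is also one for $q\ge4$. Here are lower bounds for the $\tau_j$.
\[
\begin{array}{rrr|llllll}
d&D&q&\tau_2&\tau_3&\tau_4&\tau_5&\tau_6&\tau_7\\\hline
2&5&4&0.022&0.046&0.21&1.7&21&390\\
2&8&2&0.019&0.031&0.11&0.74&7.5&109\\
2&12&3&0.060&0.21&1.7&26&590&19000\\
3&81&3&0.026&0.20&5.5&340&42000&10^6\\\hline
2&17&2&0.059&0.20&1.6\\
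2&21&3&0.13&0.88&12\\
3&49&7&0.034&0.37&14\\
3&148&2&0.039&0.37&11\\
3&148&3&0.065&0.94&45\\
4&725&2&0.010&0.15&12\\
4&1125&3&0.034&1.2&210
\end{array}
\]
For $d\ge5$ we have $\tau_2>0.44^d$, $\tau_3>0.97^d$ and $\tau_4>3.15^d$. In this case and in the lower rows, $\tau_4>1$ and $\beta\tau_2\min(1,\tau_3)\tau_4>1$. This is impossible, since $G$ has a degree at least $4$.

We have $q\ge4$ for $D=5,725$, $q\ge7$ for $D=49$, $q\ge3$ for $D=13,81$, and $q\ne3$ for $D=8,17$. So only $D\in\{5,8,12,13,81\}$ remain, and these are covered by the upper rows. There
\[\beta\tau_2\tau_6>1\quad\text{and}\quad\beta\tau_6\tau_7\prod_{j=2}^5\min(1,\tau_j)>1.\]
So $G$ is not of type $G_2$ and has no degree above $6$. In particular $\zeta_k(-3)$ occurs in \eqref{mass}, and $\chi_j=1$ for $j\geq6$.

For $D=8,12,13,81$ the value $\zeta_k(-3)$ is
\[11/120,\quad 23/60,\quad 29/60,\quad 199/90.\]
By (M4) the only possibility is $D=8$, $j=5$, $E=k(\sqrt{-11})$. Then $F\geq121$, and the factor $F^7$ available in \eqref{bound} excludes this. For $D=5$ we have $q\equiv0,\pm1\pmod5$. So $q^2+1$ has a prime divisor $r\ge13$. It divides $\lambda_\frakp$, contrary to (M4).
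\end{proof}

\subsection{Groups over $\Q$}

Now $q=p$, and $F$ is the conductor of $\chi$.

\emph{Large rank.} We have $\tau_j\ge(j-1)!/(3\pi^j)$, which exceeds $0.45$ for $j=9$ and $1$ for $j\ge10$. The product of these bounds exceeds $104$ for $j=2,4,\dots,16$, and $4.6$ for $j=3,5,\dots,15$. This excludes $A_n$ for $n\ge15$, $B_n$ and $C_n$ for $n\ge8$, and $D_n$ for $n\ge9$.

Suppose that $8$ is a degree of one of the other types. An odd prime $r\mid q^4+1$ divides $\lambda_p$, because $s\le5$, and $r\equiv1\pmod8$. If $\omega_r^j=1$, then $j$ is a multiple of $r-1\geq16$ and of $8$. Among the degrees at hand this leaves $j=24$, but $25$ is not a prime. If $\omega_r^j$ is quadratic, then $4\mid j$ and $j\ge8$. This leaves type $D_8$ with $F=17$, which is excluded by $\tau_2\tau_4\cdots\tau_{14}>0.02$ and $c_8\,17^{15/2}>10^6$.

So all degrees are at most $7$, and $s\le2$. If $6$ is a degree and $q\ge3$, then one of the coprime numbers $\Phi_3(q)$, $\Phi_6(q)$ has a prime divisor $r\ge13$. This contradicts (M4), so $q=2$. The other types are $B_2$, $A_3$ and $A_4$. For them the only $L$-value that is not $5$-integral is $\zeta(-3)=1/120$. Hence $q^2+1$ divides $10$, and $q\in\{2,3\}$.

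We use $\zeta(-1)=-1/12$, $\zeta(-5)=-1/252$ and the following absolute values.
\[
\begin{array}{c|ccccccc}
F&3&4&7&8&12&15&24\\\hline
L(-2,\chi)&2/9&1/2&16/7&3&&16&46\\
L(-4,\chi)&2/3&5/2&&57\\
L(-3,\chi)&&&&11&46
\end{array}
\]
The first two rows refer to imaginary fields and the last to real fields. From $L(j,\chi)\ge\zeta(2j)/\zeta(j)$ we get $|L(-2,\chi)|>F^{5/2}/74$ and $|L(-3,\chi)|\ge F^{7/2}/140$.

\emph{Types $A_4$, $A_5$, $A_6$.} If $F\ge11$, then \eqref{bound} gives $m>2$ for $A_4$, and $m>0.19$ for $A_5$ and $A_6$. So $F\in\{3,4,7,8\}$. If $p\nmid F$, then $11$, $31$ or $61$ divides $\lambda_p$, contrary to (M4). The case $F=8$ fails because of the prime $19$. For $F=4$ the prime $5$ divides both $\lambda_2$ and the numerator of $L(-4,\chi)$, but it occurs only once in the denominators.

So $F=p=3$, the type is $A_4$, and $m=\Pi/972$. A factor $\lambda_v\ne1$ would be divisible by $\Phi_4(v)$, $\Phi_5(v)$ or $\Phi_{10}(v)$, and so by a prime at least $5$. Hence $\Pi=1$, which is row 12.

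\emph{Types $G_2$, $B_3$, $C_3$, $D_4$.} Here $p=2$. Let $G$ be an outer form of $D_4$. If $2$ is inert in $E$, then $17\mid\lambda_2$, contrary to (M4). Otherwise $\lambda_2\ge2835$, since the rank is at least $2$. Then $m\ge|L(-3,\chi)|/1024$, so $F<17$. Thus $F\in\{8,12\}$, which fails because of the primes $11$ and $23$.

For the inner forms, $m$ is $\Pi$ divided by a product of powers of $2$ and $3$. For odd $v$, both $\Phi_3(v)$ and $\Phi_6(v)$ have a prime divisor at least $7$. So both polynomials divide the order of $\overline G_v$, and this happens only for hyperspecial $P_v$. Thus $G$ is split at all odd primes.

The definite groups $G_2$, $\Spin_7$ and $\Spin_8$ of rows 7, 2 and 1 are split at all primes. By reciprocity in $H^2(\Q,Z)$, our group $G$ is then split at $2$ as well. A definite group of type $C_3$ comes from a definite quaternion algebra. This would have to ramify at $2$, and the rank at $2$ would be $1$. We obtain rows 1, 2 and 7.

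\emph{Type $B_2$.} The group $G$ comes from a definite quaternion algebra, so it is non-split at an odd number of primes. We have $m=\Pi/64$ for $p=2$ and $m=\Pi/18$ for $p=3$. By (M3), no $\lambda_v$ with $v\ne p$ has the factor $\Phi_4(v)$. So $P_v$ is hyperspecial at the split primes. At the others, $\overline G_v=\SL_2(v^2)$ and $\lambda_v=v^2-1$.

The bounds on $m$ allow only one non-split prime $v$. For $p=2$ they force $v=3$, which is row 6. For $p=3$ they give $v\in\{2,5,7,11\}$ with $m=1/6$, $4/3$, $8/3$, $20/3$. By (M2) only $v=2$ remains, which is row 9.

\emph{Type $A_3$.} Here $m=|Z(\Q)|\,|L(-2,\chi)|\,\lambda_p\Pi/11520$, where $|Z(\Q)|$ is $4$ for $F=4$ and $2$ otherwise. The rank condition makes $G$ quasi-split at $p$.

For $p=2$ we have $\lambda_2=45$, $135$, $315$ according as $2$ is ramified, inert or split. So $|L(-2,\chi)|$ is at most $16$, $16/3$, $16/7$. This leaves $F=4,8$, then $F=3$, then $F=7$, with
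\[m=\Pi/128,\quad 3\Pi/128,\quad \Pi/192,\quad \Pi/8.\]
The case $F=8$ contradicts (M1).

Let $p=3$. If $3$ splits, then $13\mid\lambda_3$, contrary to (M4). If $3$ is inert, then $\lambda_3=1120$, so $F=7$ by (M4). Then $m\ge4/9$, contrary to (M2). If $3$ ramifies, then $m=|L(-2,\chi)|\Pi/36\le2$, so $F\in\{3,15,24\}$. The case $F=24$ fails because of the prime $23$. For $F=15$ we have $m=4\Pi/9$, which is neither at most $1/3$ nor a power of $2$ that is at most $2$. So $F=3$ and $m=\Pi/162$.

In the four remaining cases $\Pi$ has no prime divisor at least $5$. So for $v\ne p$ the order of $\overline G_v$ has the factor $\Phi_4$. It also has the factor $\Phi_3$ if $v$ splits in $E$, and $\Phi_6$ if $v\ne2$ is inert. Hence $P_v$ is hyperspecial at the unramified primes, with one possible exception. If $v=2$ is inert, then $P_2$ may be the stabilizer of the edge that joins two hyperspecial vertices, with $\lambda_2=27$.

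In particular $G$ is quasi-split outside the single ramified prime. The group of the sum of four norms is quasi-split at all primes, so by reciprocity $G$ is quasi-split at the ramified prime too. If this prime differs from $p$, then the factor $\Phi_4$ forces $\overline G_v=\Sp_4(v)$. We obtain rows 3, 4, 5, 10 and 11.

\emph{Uniqueness.} In each case the local data determine $G$, by the Hasse principle for adjoint groups. The types of the $P_v$ are determined up to a choice among the hyperspecial vertices at finitely many primes and, in rows 3 and 4, between two special vertices at the ramified prime. All these choices are conjugate under $G_{\rm ad}(\Q)$.

Indeed, for the spin groups every class in $H^1(\Q,Z)$ that is trivial at infinity comes from $G_{\rm ad}(\Q)$, and it moves the types according to its valuations. For the unitary groups, $E$ has class number one. In dimension $4$, a similarity with multiplier $v$ exchanges the two types at an inert prime $v$. Next, $\diag(\varpi/\bar\varpi,1,\dots,1)$ rotates the types at a split prime $\varpi\bar\varpi$ and changes no other unramified prime. Finally, $\diag(-1,1,1,1)$ exchanges the two types at the odd ramified prime only. So each row determines $\Lambda$ up to conjugacy.

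\section{The classification over function fields}\label{functionfields}

Let $K$ have characteristic $p$.

\emph{Case (A).} Since $[K:K^p]=p$ and $G$ is simply connected, every element of order $p$ in $G(K)$ lies in the unipotent radical of a parabolic $K$-subgroup \cite{Gille}. Its conjugates therefore accumulate at $1$, so it fixes arbitrarily large balls of $\calB$. A non-trivial element of a discrete cocompact group cannot do so. As $Z(K)$ has order prime to $p$, the group $\Gamma^*$ has no element of order $p$. This excludes (A).

\emph{Case (B).} Anisotropic groups over global function fields have type $A$ \cite{Harder}. So $G$ is the special unitary group of a central simple algebra with an involution $*$ such that $x^*x\ne0$ for $x\ne0$. The preimage $U\le G(k)$ of a vertex stabilizer in $\Gamma^*$ has order prime to $3$. Its $\F_3$-span is thus a finite semisimple ring with an anisotropic involution. Each simple factor is stable under $*$, and is a field or the endomorphism ring of an anisotropic quadratic plane. Hence $U$ embeds in a product of cyclic and dihedral groups, and its elements of odd order commute. This is impossible, since $U$ induces a group containing $2^4{:}5$.

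\emph{Case (C).} Here $G$ has type $A_{n-1}$, with $(q,n)=(2,3)$, $(8,3)$ or $(2,9)$. Let $g\in G(k)$ have order $r=Q^2+Q+1$. Its reduced characteristic polynomial is the minimal polynomial of a primitive $r$-th root of unity over $\F_q$, and its coefficients generate $\F_q$. So $E\subseteq K$ has constant field $\F_q$, which has odd degree over $\F_2$. If $G$ were outer, the involution would fix these coefficients, and $g$ and $g^{-1}$ would have the same eigenvalues. But $-1$ is not a power of $2$ modulo $r$.

Thus $G=\SL_1(A)$ for a division algebra $A$ of degree $n$ over $k$. As $n$ is a prime power, $A$ has local index $n$ at two or more places. There $\lambda_v=\prod_{j<n}(q_v^j-1)$. Choose $P$ with $\Gamma^*\le\Lambda_P$, and let $R$ be the numerator polynomial of $\zeta_k$. By \eqref{mass},
\[Q+1\ \ge\ u/b\ =\ [\Lambda:\Gamma^*]\,m\ \ge\ \lambda_\frakp\,\frac{q-1}{q^n-1}\prod_{j=1}^{n-1}R(q^j).\]
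By the Riemann hypothesis for curves, $R(q^j)\ge1$, with equality only in genus $0$.

For $n=9$ the right hand side is at least $7^{-3}\prod_{j\le8}(2^j-1)>9$, which is impossible. For $n=3$ it is at least $q+1=Q+1$, so equality holds throughout. Hence $\Gamma^*=\Lambda$ and $k=\F_q(t)$. The algebra $A$ ramifies at exactly two places, both of degree $1$, and $P_v$ is hyperspecial elsewhere.

We may take $\frakp=(t-1)$, and let $A$ have the invariants $1/3$ at $0$ and $-1/3$ at $\infty$. The reduced norm $A^*\to k^*$ is surjective, so all choices of types are conjugate. This gives rows 13 and 14, and $\Gamma$ lies in the discrete normalizer of $\Lambda$.

\section{The maximal chamber transitive groups}

In rows 1--12 of Table \ref{table} the field $k$ is $\Q$ and $G$ is definite. The spin and unitary groups belong to sums of squares or norms, and $\mathcal Q_{\infty,v}$ is the quaternion algebra ramified at $v$ and $\infty$. The algebra $A$ is the one of Section \ref{functionfields}. The subgroup $P_v$ is hyperspecial, or all of $G(k_v)$ if this group is compact, unless $\overline G_v$ is listed. In row 11, $P_2$ is the edge stabilizer described above. The last column gives the proposition or section of \cite{KN} in which a chamber transitive group is constructed.

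\begin{table}[ht]
\caption{The groups $\Lambda$ whose normalizers are the maximal discrete chamber transitive groups}\label{table}
\[
\begin{array}{rlllll}
&G(K)&G\text{ over }k&\overline G_v&m&\text{Lit}\\\hline
1&\Spin_8(\Q_2)&\Spin_8&&2^{-12}&5.1(1)\\
2&\Spin_7(\Q_2)&\Spin_7&&2^{-9}&5.1(2)\\
3&\SL_4(\Q_2)&\SU_4(\Q(\sqrt{-7}))&\Sp_4(7)&1/8&5.1(3)\\
4&\SU_4(\Q_2(\sqrt{-3}))&\SU_4(\Q(\sqrt{-3}))&\Sp_4(3)&1/192&5.1(4)\\
5&\SU_4(\Q_2(\sqrt{-1}))&\SU_4(\Q(\sqrt{-1}))&&1/128&5.1(5)\\
6&\Sp_4(\Q_2)&\mathrm U_2(\mathcal Q_{\infty,3})&\SL_2(9)&1/8&5.1(8)\\
7&G_2(\Q_2)&G_2&&1/64&\S5.4\\
8&\SL_3(\Q_2)&\SU_3(\Q(\sqrt{-7}))&\SL_2(7)&1&5.3(6)\\
9&\Sp_4(\Q_3)&\mathrm U_2(\mathcal Q_{\infty,2})&\SL_2(4)&1/6&5.1(9)\\
10&\SU_4(\Q_3(\sqrt{-3}))&\SU_4(\Q(\sqrt{-3}))&&1/162&5.1(6)\\
11&\SU_4(\Q_3(\sqrt{-3}))&\SU_4(\Q(\sqrt{-3}))&\SL_2(4)&1/6&5.1(7)\\
12&\SU_5(\Q_3(\sqrt{-3}))&\SU_5(\Q(\sqrt{-3}))&&1/972&5.3(1)\\
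13&\SL_3(\F_2((t)))&\SL_1(A)&&3&\text{\cite[(v)]{KLT}}\\
14&\SL_3(\F_8((t)))&\SL_1(A)&&9&\text{\cite[(v)]{KLT}}
\end{array}
\]
\end{table}

\begin{proof}[Proof of Theorem \ref{main}]
By Sections \ref{numberfields} and \ref{functionfields}, every discrete chamber transitive group is conjugate to a subgroup of the discrete normalizer $M_i$ of the group $\Lambda$ in some row $i$. The references in the table give a type preserving discrete chamber transitive group on each of the thirteen buildings. This proves (a). It also proves (b) and (c) for the buildings that occur in only one row.

It remains to separate rows 10 and 11. The constructions cited there are the $\{3\}$-arithmetic groups of the root lattice $E_6$ and of $\Z^5\perp\langle3\rangle$. Their type preserving subgroups are chamber transitive.

The first group contains the perfect group $\PSU_4(2)$. So $3^4\mid b$ for any discrete overgroup, which is incompatible with $m=1/6$. It therefore lies in a conjugate of $M_{10}$ and in no conjugate of $M_{11}$.

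The second group contains the reflection in a vector of norm $1$. This exchanges the two even neighbours of $\Z^5\perp\langle3\rangle$, which define hyperspecial vertices of different types at $2$. So the group normalizes no hyperspecial subgroup at $2$. It therefore lies in a conjugate of $M_{11}$ and in no conjugate of $M_{10}$.

Thus $M_{10}$ and $M_{11}$ both satisfy (c), and neither is conjugate to a subgroup of the other.
\end{proof}

\begin{remark}\label{example}
Part (c) fails for non-maximal groups. In row 13, the group $\Lambda$ acts freely on chambers with three orbits. Its normalizer in $A^*/k^*$, taken modulo $\Lambda$, is the group $C_3\times C_3$ generated by the reduced norms $t$ and $t-1$. The class of $t-1$ rotates the types. The class of $t$ enlarges a vertex stabilizer to the flag transitive group $7{:}3$, so it permutes the three orbits cyclically. Choose a subgroup of order $3$ different from the kernels of the two actions. Its preimage acts regularly on the chambers, while its type preserving subgroup $\Lambda$ has three orbits.
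\end{remark}

\begin{thebibliography}{99}

\bibitem{BHR} J.~N. Bray, D.~F. Holt, and C.~M. Roney-Dougal. {\em The maximal subgroups of the low-dimensional finite classical groups}. Cambridge University Press, 2013.

\bibitem{CK} P.~J. Cameron and W.~M. Kantor. 2-transitive and antiflag transitive collineation groups of finite projective spaces. {\em J. Algebra}, 60:384--422, 1979. Revised in arXiv:1806.02203.

\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker, and R.~A. Wilson. {\em Atlas of finite groups}. Oxford University Press, 1985.

\bibitem{DR} P.~Deligne and K.~A. Ribet. Values of abelian $L$-functions at negative integers over totally real fields. {\em Invent. Math.}, 59:227--286, 1980.

\bibitem{GHY} W.~T. Gan, J.~P. Hanke, and J.-K. Yu. On an exact mass formula of Shimura. {\em Duke Math. J.}, 107:103--133, 2001.

\bibitem{Gille} P.~Gille. Unipotent subgroups of reductive groups in characteristic $p>0$. {\em Duke Math. J.}, 114:307--328, 2002.

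\bibitem{GGP} M.~Giudici, S.~P. Glasby, and C.~E. Praeger. Subgroups of classical groups that are transitive on subspaces. arXiv:2012.07213.

\bibitem{Harder} G.~Harder. \"Uber die Galoiskohomologie halbeinfacher algebraischer Gruppen III. {\em J. Reine Angew. Math.}, 274/275:125--138, 1975.

\bibitem{Kantor} W.~M. Kantor. Line-transitive collineation groups of finite projective spaces. {\em Israel J. Math.}, 14:229--235, 1973.

\bibitem{KLT} W.~M. Kantor, R.~A. Liebler, and J.~Tits. On discrete chamber-transitive automorphism groups of affine buildings. {\em Bull. Amer. Math. Soc. (N.S.)}, 16:129--133, 1987.

\bibitem{KN} M.~Kirschmer and G.~Nebe. One class genera of lattice chains over number fields. arXiv:1612.06713.

\bibitem{Margulis} G.~A. Margulis. {\em Discrete subgroups of semisimple Lie groups}. Springer, 1991.

\bibitem{MS} A.~Mohammadi and A.~Salehi Golsefidy. Discrete subgroups acting transitively on vertices of a Bruhat--Tits building. {\em Duke Math. J.}, 161:483--544, 2012.

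\bibitem{OW} T.~G. Ostrom and A.~Wagner. On projective and affine planes with transitive collineation groups. {\em Math. Z.}, 71:186--199, 1959.

\bibitem{Prasad} G.~Prasad. Volumes of $S$-arithmetic quotients of semi-simple groups. {\em Publ. Math. I.H.E.S.}, 69:91--117, 1989.

\bibitem{PY} G.~Prasad and S.-K. Yeung. Fake projective planes. {\em Invent. Math.}, 168:321--370, 2007.

\bibitem{Seitz} G.~M. Seitz. Flag-transitive subgroups of Chevalley groups. {\em Ann. of Math.}, 97:27--56, 1973.

\bibitem{ST} F.~Stamer and T.~Titz Mite. On chamber-regular $\tilde C_2$-lattices. arXiv:2511.08312.

\bibitem{TitsBN} J.~Tits. {\em Buildings of spherical type and finite BN-pairs}. Lecture Notes in Math. 386. Springer, 1974.

\bibitem{Tits} J.~Tits. Reductive groups over local fields. In {\em Proc. Sympos. Pure Math.} 33, part 1, pages 29--69. Amer. Math. Soc., 1979.

\bibitem{Voight} J.~Voight. Enumeration of totally real number fields of bounded root discriminant. arXiv:0802.0194, with the accompanying tables.

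\bibitem{Weiss} R.~M. Weiss. {\em The structure of affine buildings}. Princeton University Press, 2009.

\end{thebibliography}

\end{document}
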